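\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\ksc}{\kappa_{\text{SC}}^2(\mathbf{X})}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{A Short Derivation of the Density of the Scaled Condition Number
of Spiked Complex Wishart Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathbf{X}\in\mathbb{C}^{n\times m}$ ($m\geq n\geq 2$) have independent
centered complex Gaussian columns with covariance
$\mathbf{I}_n+\eta\mathbf{u}\mathbf{u}^*$, where $\|\mathbf{u}\|=1$ and
$\eta\geq0$. Its squared scaled condition number $\ksc$ is the ratio of the
trace of $\mathbf{X}\mathbf{X}^*$ to the smallest eigenvalue. Dissanayake,
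Dharmawansa, and Chen expressed the density of $\ksc$ through determinants of
order $m-n+1$ with a column of ${}_3F_2$ functions. We give a short and
elementary proof of their formula for all $m$, $n$, and $\eta$. After an
expansion in the strength of the spike, homogeneity reduces the problem to one
polynomial integral, which we evaluate by writing a determinant in two bases.
The ${}_3F_2$ function then appears as its defining series. The proof needs no
Laplace inversion and no hypergeometric identity, and the only result it takes
from random matrix theory is the eigenvalue density of an uncorrelated Wishart
matrix. The method also gives a closed form for any number of distinct spikes.
\end{abstract}

\begin{IEEEkeywords}
Condition number, eigenvalues, Laguerre polynomials, probability density
function (p.d.f.), spiked covariance, Wishart matrix.
\end{IEEEkeywords}

\section{Introduction}
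\IEEEPARstart{C}{ondition} numbers, which go back to Turing \cite{turing} and
to von Neumann and Goldstine \cite{vng}, describe how much a computational
problem can amplify errors in its data. To quantify how often such problems are
ill-conditioned, Demmel \cite{demmel} studied random inputs. For a matrix
$\mathbf{X}\in\mathbb{C}^{n\times m}$ of rank $n\leq m$, the square of his
condition number, also called the {\it scaled condition number} (SCN)
\cite{edelman}, is
\begin{align}
 \ksc=\|\mathbf{X}\|_F^2\,\|\mathbf{X}^\dagger\|_2^2
 =\frac{\lambda_1+\cdots+\lambda_n}{\lambda_1}.
\end{align}
Here $\mathbf{X}^\dagger$ is the pseudo-inverse and
$\lambda_1\leq\cdots\leq\lambda_n$ are the eigenvalues of
$\mathbf{X}\mathbf{X}^*$. For independent standard Gaussian entries, Edelman
\cite{edelman} found the distribution of the SCN when $m=n$. Rectangular
matrices were treated in \cite{matthaiou,wei,dmc} and, in the language of fixed
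trace ensembles, in \cite{clz,av}.

A basic model of correlated entries is the single-spiked covariance
$\boldsymbol{\Sigma}=\mathbf{I}_n+\eta\mathbf{u}\mathbf{u}^*$
\cite{johnstone}. It describes one signal received in white noise by $n$
antennas. In that setting $\ksc$ is, up to a constant factor, a blind spectrum
sensing statistic of Zeng and Liang \cite{zeng}, and its distribution
determines the power of their test. The main result of Dissanayake,
Dharmawansa, and Chen \cite[Theorem 2]{ddc} is the exact probability density
function (p.d.f.) of $\ksc$ in this model.

The proof in \cite{ddc} extends the moment generating function method of
\cite{dmc}. It starts from a formula for the spiked eigenvalue density and
splits the generating function into two multiple integrals. Each is evaluated
by a separate formula from earlier work \cite{mehta,dmc,dharmawansa}, and
Laguerre recurrences show that the first cancels a part of the second. A
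Laplace inversion then produces ${}_1F_1$ functions, a further integration
turns them into ${}_2F_1$ functions, and a contiguous relation merges these
into a ${}_3F_2$.

In this paper we prove the same formula by computing the density directly, in
three steps.
\begin{enumerate}
\item We measure the eigenvalue gaps $\lambda_q-\lambda_1$ in units of
$\lambda_1$ and expand in powers of $\eta/(1+\eta)$. Both $\lambda_1$ and the
constraint $\ksc=z$ are then removed by gamma integrals.
\item One polynomial integral remains. We evaluate it by a triangular change of
basis in a determinant.
\item The index of the expansion occurs in only one column of that determinant,
and the sum over it is the series that defines ${}_3F_2$.
\end{enumerate}
The splitting, the cancellation, the Laplace inversion, and the hypergeometric
identities all disappear. We use neither the spiked eigenvalue formula nor the
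multiple integrals quoted in \cite{ddc}, and the case $\eta=0$ requires no
limit.

The individual tools are classical. Treating a spike by an average over the
sphere, or by a series of symmetric polynomials, is standard
\cite{james,wang,forrester}. Scale invariance underlies the transform methods
for the uncorrelated case \cite{davis,edelman,wei,av}, and the scale is
integrated out of a spiked density in \cite{omh}. The shift by $\lambda_1$,
which leads to the Laguerre polynomials $L_d^{(2)}$, appears in \cite{fh,dmc}.
Our second step is a variant of the Christoffel-type formula for averages of
characteristic polynomials \cite{szego,bh,mehta}; related determinant
manipulations can be found in \cite{asw,km}. Our contribution is the route
through these tools. It also extends to several spikes, a case posed as an open
problem in \cite[Section V]{ddc}. The large-dimensional limits studied in
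\cite{ddc} are not considered here.

Section II collects the elementary facts we need, and Section III proves the
formula. Section IV, on which that proof does not depend, treats several
spikes. Section V concludes.

\section{Preliminaries}
Throughout, $\alpha=m-n\geq0$ and $n\geq2$ (for $n=1$ the SCN is constant). We
write $(a)_r=a(a+1)\cdots(a+r-1)$, read empty products as $1$, and set
$1/N!=1/\Gamma(N+1)=0$ for negative integers $N$. The Vandermonde determinant
is $\Delta_n(\boldsymbol{\lambda})=\prod_{i<j}(\lambda_j-\lambda_i)$. The
vector $\by=(y_1,\ldots,y_{n-1})$ ranges over the cone
$\mathcal{R}=\{0<y_1<\cdots<y_{n-1}\}$, and $|\by|=y_1+\cdots+y_{n-1}$.

\begin{definition}
We write
$\mathbf{W}=\mathbf{X}\mathbf{X}^*\sim\mathcal{W}_n(m,\boldsymbol{\Sigma})$
when the columns of $\mathbf{X}\in\mathbb{C}^{n\times m}$ are independent
$\mathcal{CN}_n(\mathbf{0},\boldsymbol{\Sigma})$ vectors, that is, when
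$\mathbf{X}$ has density
$\pi^{-mn}(\det\boldsymbol{\Sigma})^{-m}
e^{-{\rm tr}(\boldsymbol{\Sigma}^{-1}\mathbf{W})}$.
\end{definition}

\begin{theorem}[James \cite{james}]\label{thm:white}
The ordered eigenvalues of $\mathbf{W}\sim\mathcal{W}_n(m,\mathbf{I}_n)$ have
density
\begin{align}
 f_0(\boldsymbol{\lambda})=K_{n,\alpha}\,\Delta_n^2(\boldsymbol{\lambda})
 \prod_{q=1}^n\lambda_q^\alpha e^{-\lambda_q},
 \qquad K_{n,\alpha}^{-1}=\prod_{d=0}^{n-1}d!\,(d+\alpha)!.
\end{align}
\end{theorem}

Let $h_r(\by)$ be the sum of all monomials of degree $r$ in
$y_1,\ldots,y_{n-1}$. We recall two of its well-known properties, with proofs.

\begin{lemma}\label{lem:h}
If $\mathbf{v}$ is uniform on the unit sphere of $\mathbb{C}^n$, then
\begin{align}\label{eq:sphere}
 \mathbb{E}\left\{e^{\sum_{q=1}^{n-1}y_q|v_{q+1}|^2}\right\}
 =\sum_{r=0}^\infty\frac{h_r(\by)}{(n)_r}.
\end{align}
Moreover,
\begin{align}\label{eq:alt}
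 h_r(\by)\,\Delta_{n-1}(\by)
 =\det\left[1\;\;\,y_q\;\;\cdots\;\;y_q^{n-3}\;\;\,
 y_q^{n-2+r}\right]_{q=1,\ldots,n-1},
\end{align}
where only the last column is present if $n=2$.
\end{lemma}
\begin{IEEEproof}
A standard complex Gaussian vector factors as
$\mathbf{g}=\|\mathbf{g}\|\mathbf{v}$ with independent factors. Since
$\mathbb{E}\prod_q|g_q|^{2r_q}=\prod_q r_q!$ and
$\mathbb{E}\|\mathbf{g}\|^{2r}=(n)_r$, we get
$\mathbb{E}\prod_q|v_q|^{2r_q}=\prod_q r_q!/(n)_r$ with $r=\sum_q r_q$.
Expanding the exponential gives (\ref{eq:sphere}).

Next, multiply the right side of (\ref{eq:alt}) by $t^r$ and sum over $r$, for
small $t$. The last column becomes $y_q^{n-2}/(1-ty_q)$. After row $q$ is
multiplied by $1-ty_q$, the columns are $y_q^l-ty_q^{l+1}$ ($0\leq l\leq n-3$)
and $y_q^{n-2}$, whose determinant is $\Delta_{n-1}(\by)$. The sum is therefore
$\Delta_{n-1}(\by)\prod_q(1-ty_q)^{-1}=\Delta_{n-1}(\by)\sum_r h_r(\by)t^r$.
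\end{IEEEproof}

\begin{definition}
The rescaled Laguerre polynomial $P_d=L_d^{(2)}/(d+2)!$ is
\begin{align}\label{eq:lag}
 P_d(y)=\frac{y^{-2}e^{y}}{d!\,(d+2)!}\,
 \frac{\dd^d}{\dd y^d}\left(y^{d+2}e^{-y}\right)
 =\sum_{k=0}^d\frac{(-y)^k}{k!\,(k+2)!\,(d-k)!}.
\end{align}
For a fixed real $s$ and integers $b\geq0$, $j\geq1$, define linear functionals
on polynomials by
\begin{align*}
 \varphi_b(P)=\int_0^\infty P(y)\,y^{b+2}e^{-y}\,\dd y,
 \qquad \psi_j(P)=(-1)^{j-1}P^{(j-1)}(-s).
\end{align*}
\end{definition}

Integrating by parts $d$ times with the first form in (\ref{eq:lag}), and
differentiating the second form, gives
\begin{align}
 \varphi_b(P_d)&=\frac{(-1)^d\,b!\,(b+2)!}{d!\,(d+2)!\,(b-d)!},
 \label{eq:phi}\\
 \psi_j(P_d)&=\sum_{k\geq0}\frac{s^k}{k!\,(j+k+1)!\,\Gamma(d+2-j-k)}.
 \label{eq:psi}
\end{align}

We also use Andr\'eief's identity, which follows by expanding both
determinants: if all products $F_dG_l$ are integrable, then
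\begin{align}\label{eq:and}
 \int_{\mathcal{R}}\det[F_d(y_q)]\,\det[G_l(y_q)]\,\dd\by
 =\det\left[\int_0^\infty F_d(y)G_l(y)\,\dd y\right],
\end{align}
all three determinants being of order $n-1$. Lastly,
$\det[a_{i,l}\;\;\,b_{i,j}]$ denotes the determinant with rows indexed by $i$
in which the columns $a_{\cdot,l}$ are followed by the columns $b_{\cdot,j}$.

\section{Probability Density Function of $\ksc$}
Let $\boldsymbol{\Sigma}=\mathbf{I}_n+\eta\mathbf{u}\mathbf{u}^*$ with
$\|\mathbf{u}\|=1$ and $\eta\geq0$. Put $c=\eta/(1+\eta)$, so that
$\boldsymbol{\Sigma}^{-1}=\mathbf{I}_n-c\,\mathbf{u}\mathbf{u}^*$. For $z>n$ we
abbreviate
\begin{align}\label{eq:abbr}
 w=\frac{c(z-n)}{z-c}\in[0,1),\qquad \beta_k=mn-\alpha-1-k.
\end{align}

\subsection{Reduction to a Polynomial Integral}\label{sec:red}
The density of $\mathbf{X}$ is the uncorrelated one multiplied by
$(1+\eta)^{-m}e^{c\,\mathbf{u}^*\mathbf{W}\mathbf{u}}$. The law of the
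eigenvalues does not depend on $\mathbf{u}$, so we may average this factor over
the unit sphere. The average depends only on the eigenvalues, whose density is
therefore
\begin{align}\label{eq:joint}
 (1+\eta)^{-m}f_0(\boldsymbol{\lambda})\,
 \mathbb{E}\left\{e^{c\sum_{q=1}^n\lambda_q|v_q|^2}\right\}.
\end{align}
Substitute $\lambda_1=x$ and $\lambda_{q+1}=x(1+y_q)$, with Jacobian $x^{n-1}$.
Then $\ksc=n+|\by|$, and the exponent in (\ref{eq:joint}) is
$cx+cx\sum_q y_q|v_{q+1}|^2$. By (\ref{eq:sphere}), the density of $(x,\by)$ on
$(0,\infty)\times\mathcal{R}$ is
\begin{align*}
 \frac{K_{n,\alpha}}{(1+\eta)^m}\sum_{r=0}^\infty\frac{c^r}{(n)_r}\,
 x^{mn+r-1}e^{-x(n+|\by|-c)}F_r(\by,1),
\end{align*}
where
\begin{align*}
 F_r(\by,s)=h_r(\by)\,\Delta_{n-1}^2(\by)\prod_{q=1}^{n-1}y_q^2(s+y_q)^\alpha
 =\sum_{k=0}^{\alpha(n-1)}F_{r,k}(\by)\,s^k.
\end{align*}
Every $F_{r,k}$ is nonnegative on $\mathcal{R}$, so we may integrate term by
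term. Integrating out $x$ leaves the density of $\by$,
\begin{align}\label{eq:ydens}
 \frac{K_{n,\alpha}}{(1+\eta)^m}\sum_{k=0}^{\alpha(n-1)}\sum_{r=0}^\infty
 \frac{c^r\,\Gamma(mn+r)}{(n)_r\,(n+|\by|-c)^{mn+r}}\,F_{r,k}(\by).
\end{align}

The polynomial $F_{r,k}$ is homogeneous, and its degree plus the number of
variables is $r+(n-1)(m+1)-k=\beta_k+r$. Hence the map $\by\mapsto\rho=|\by|$
sends the measure $F_{r,k}(\by)\,\dd\by$ on the cone $\mathcal{R}$ to a
constant multiple of $\rho^{\beta_k+r-1}\dd\rho$. Integrating $e^{-\rho}$
against both measures shows that the constant is $J_{r,k}/\Gamma(\beta_k+r)$,
where
\begin{align}\label{eq:Jdef}
 \sum_k J_{r,k}\,s^k=J_r(s):=\int_{\mathcal{R}}F_r(\by,s)\,e^{-|\by|}\,\dd\by.
\end{align}
The other factors in (\ref{eq:ydens}) depend on $\by$ only through $|\by|$.
Thus the p.d.f. of $\ksc$ vanishes for $z<n$, and for $z>n$ it is
\begin{align}\label{eq:series}
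 f(z)=\frac{K_{n,\alpha}}{(1+\eta)^m(z-c)^{mn}}
 \sum_{k=0}^{\alpha(n-1)}(z-n)^{\beta_k-1}
 \sum_{r=0}^\infty\frac{\Gamma(mn+r)\,w^r}{(n)_r\,\Gamma(\beta_k+r)}\,J_{r,k}.
\end{align}

\subsection{Evaluation of the Integral}
By (\ref{eq:alt}), $J_r(s)$ is an integral of the following kind.

\begin{lemma}\label{lem:det}
For nonnegative integers $b_0,\ldots,b_{n-2}$,
\begin{multline}\label{eq:det}
 \int_{\mathcal{R}}
 \det\left[y_q^{b_l}\right]_{\substack{q=1,\ldots,n-1\\ l=0,\ldots,n-2}}
 \Delta_{n-1}(\by)\prod_{q=1}^{n-1}y_q^2(s+y_q)^\alpha e^{-y_q}\,\dd\by\\
 =C_{n,\alpha}\det\left[(-1)^l\varphi_{b_l}(P_d)\;\;\;\psi_j(P_d)\right]
 _{\substack{d=0,\ldots,m-2\\ l=0,\ldots,n-2\\ j=1,\ldots,\alpha}},
\end{multline}
where
$C_{n,\alpha}=\prod_{d=0}^{m-2}d!\,(d+2)!\big/\prod_{d=0}^{\alpha-1}d!$.
\end{lemma}
\begin{IEEEproof}
Let $D_P$ be the determinant on the right, and let $D_Q$ be the same
determinant with $P_d$ replaced by $Q_d(y)=(s+y)^d$. The two bases differ by a
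triangular matrix, and $P_d$ has leading coefficient $(-1)^d/(d!\,(d+2)!)$.
Hence
\begin{align*}
 D_Q=(-1)^{\binom{m-1}{2}}D_P\prod_{d=0}^{m-2}d!\,(d+2)!.
\end{align*}
On the other hand, $\psi_j(Q_d)$ equals $(-1)^dd!$ if $d=j-1$ and is zero
otherwise. Expanding $D_Q$ along its last $\alpha$ columns and extracting the
signs $(-1)^l$ gives
\begin{align*}
 D_Q=(-1)^{\alpha(n-1)+\binom{\alpha}{2}+\binom{n-1}{2}}
 \det\left[\varphi_{b_l}(Q_d)\right]
 _{\substack{d=\alpha,\ldots,m-2\\ l=0,\ldots,n-2}}\;\prod_{d=0}^{\alpha-1}d!.
\end{align*}
The two signs agree because $m-1=(n-1)+\alpha$. Finally,
\begin{align*}
 \det[Q_d(y_q)]_{\substack{d=\alpha,\ldots,m-2\\ q=1,\ldots,n-1}}
 =\Delta_{n-1}(\by)\prod_{q=1}^{n-1}(s+y_q)^\alpha,
\end{align*}
so by (\ref{eq:and}) the determinant $\det[\varphi_{b_l}(Q_d)]$ is the integral
in (\ref{eq:det}).
\end{IEEEproof}

For $J_r(s)$ we take $b_l=l$ for $l\leq n-3$ and $b_{n-2}=n-2+r$. By
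(\ref{eq:phi}), each of the first $n-2$ columns in (\ref{eq:det}) has $1$ on
the diagonal and zeros below it. We may therefore delete the first $n-2$ rows
and columns. The remaining rows are $d=n-2+i$ with $i=0,\ldots,\alpha$. By
(\ref{eq:phi}) again, the first remaining column has entries
\begin{align}\label{eq:A}
 A_{i,r}=(-1)^i\,\frac{(n+i-1)_{r-i}\,(n+i+1)_{r-i}}{(r-i)!}\quad(r\geq i),
 \qquad A_{i,r}=0\quad(r<i).
\end{align}
Expanding the other $\alpha$ columns by (\ref{eq:psi}) and taking the
coefficient of $s^k$, we obtain
\begin{align}\label{eq:J}
 J_{r,k}=\sum_{k_1+\cdots+k_\alpha=k}
 \frac{C_{n,\alpha}}{\prod_{j=1}^\alpha(j+k_j+1)!\,k_j!}\,
 \det\left[A_{i,r}\;\;\;\frac{1}{\Gamma(n+i-j-k_j)}\right]
 _{\substack{i=0,\ldots,\alpha\\ j=1,\ldots,\alpha}}.
\end{align}
Here $0\leq k_j\leq m-j-1$, since column $j$ is zero for larger $k_j$.

\subsection{Summation of the Series}
Insert (\ref{eq:J}) into (\ref{eq:series}). The constants combine to
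\begin{align}\label{eq:const}
 K_{n,\alpha}C_{n,\alpha}
 =m!\,\frac{\prod_{d=0}^{m-2}d!}{\prod_{d=0}^{n-1}d!}
 =\frac{m!}{(n-1)!}\prod_{j=1}^\alpha(m-j-1)!.
\end{align}
Only the first column in (\ref{eq:J}) depends on $r$. We move the sum over $r$,
together with the factor $1/(n-1)!$, into that column. Its entries become
\begin{align}\label{eq:G}
 \mathcal{G}_i(z,\eta)=\sum_{r=i}^\infty
 \frac{\Gamma(mn+r)\,w^r}{\Gamma(n+r)\,\Gamma(\beta_k+r)}\,A_{i,r}.
\end{align}
This is legitimate because $0\leq w<1$ and the coefficients grow at most
polynomially in $r$. With $r=i+l$ and (\ref{eq:A}),
\begin{align*}
 \mathcal{G}_i(z,\eta)
 =\frac{(-w)^i\,\Gamma(mn+i)}{\Gamma(n+i)\,\Gamma(\beta_k+i)}
 \sum_{l=0}^\infty
 \frac{(n+i-1)_l\,(n+i+1)_l\,(mn+i)_l}{(n+i)_l\,(\beta_k+i)_l}\,
 \frac{w^l}{l!}.
\end{align*}
The last sum is the definition of ${}_3F_2$. We have proved the following
theorem, which is \cite[Theorem 2]{ddc}.

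\begin{theorem}\label{thm:main}
Let $n\geq2$, $m=n+\alpha\geq n$, $\eta\geq0$, $c=\eta/(1+\eta)$, and
$w=c(z-n)/(z-c)$. The p.d.f. of $\ksc$ is zero for $z<n$, and for $z>n$ it
equals
\begin{multline}\label{eq:main}
 f(z)=\frac{m!\,(z-n)^{mn-\alpha-2}}{(1+\eta)^{m}(z-c)^{mn}}
 \sum_{k_1=0}^{m-2}\cdots\sum_{k_\alpha=0}^{n-1}
 \left(\prod_{j=1}^\alpha\frac{(m-j-1)!}{(j+k_j+1)!\,k_j!}\right)(z-n)^{-k}\\
 \times\det\left[\mathcal{G}_i(z,\eta)\;\;\;
 \frac{1}{\Gamma(n+i-j-k_j)}\right]
 _{\substack{i=0,\ldots,\alpha\\ j=1,\ldots,\alpha}},
\end{multline}
where $k=k_1+\cdots+k_\alpha$ and
\begin{multline}\label{eq:G3F2}
 \mathcal{G}_i(z,\eta)
 =\frac{(-w)^i\,\Gamma(mn+i)}{\Gamma(n+i)\,\Gamma(mn-\alpha+i-k-1)}\\
 \times{}_3F_2\left(n+i-1,\,n+i+1,\,mn+i;\;n+i,\,mn-\alpha+i-k-1;\;w\right).
\end{multline}
\end{theorem}

\begin{remark}\label{rem:range}
The sum in (\ref{eq:series}) stops at $k=\alpha(n-1)$, and in that range
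$\beta_k\geq n^2-1>0$. To match \cite{ddc}, we have let (\ref{eq:main}) include
the terms with $k>\alpha(n-1)$, reading (\ref{eq:G3F2}) as the series
(\ref{eq:G}) if $\beta_k+i\leq0$. These terms are all zero. Indeed, the
$\alpha$ nonnegative integers $m-j-1-k_j$ then have sum less than
$\binom{\alpha}{2}$, so two of them coincide, and so do the corresponding
columns.
\end{remark}

For square matrices the series can be integrated in closed form. The binomial
series and its derivative give
\begin{align}\label{eq:binom}
 \sum_{l=0}^\infty(N+l)\,(N-1)_l\,\frac{\xi^l}{l!}=\frac{N-\xi}{(1-\xi)^N},
 \qquad|\xi|<1.
\end{align}

\begin{corollary}
If $m=n$, $z>n$, and $t=(z-n)/(z-c)$, then
\begin{align}
 \Pr\left\{\ksc\leq z\right\}
 =t^{n^2-1}\,\frac{n-ct}{n-c}\left(\frac{1-c}{1-ct}\right)^n.
\end{align}
\end{corollary}
\begin{IEEEproof}
Since $\dd t=(n-c)(z-c)^{-2}\dd z$, Theorem \ref{thm:main} with $\alpha=0$
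reads
\begin{align*}
 f(z)\,\dd z=\frac{(1-c)^n}{n-c}\sum_{l=0}^\infty
 (n+l)\,(n-1)_l\,\frac{c^l}{l!}\,(n^2-1+l)\,t^{n^2-2+l}\,\dd t.
\end{align*}
Integrate from $0$ to $t$ and apply (\ref{eq:binom}).
\end{IEEEproof}

\section{Density of $\ksc$ for Several Spikes}
Now let
$\boldsymbol{\Sigma}=\mathbf{I}_n+\sum_{a=1}^p\eta_a\mathbf{u}_a\mathbf{u}_a^*$,
where $1\leq p\leq n-1$, the $\mathbf{u}_a$ are orthonormal, and the $\eta_a>0$
are distinct. As the SCN is scale invariant, the case $p=n-1$ covers every
covariance matrix with distinct eigenvalues.

We need one further known result, the character expansion
\cite{james,balantekin}. For Hermitian $n\times n$ matrices $\mathbf{B}$,
$\mathbf{Y}$ and a Haar unitary matrix $\mathbf{U}$,
\begin{align}\label{eq:char}
 \mathbb{E}\left\{e^{{\rm tr}(\mathbf{B}\mathbf{U}\mathbf{Y}\mathbf{U}^*)}
 \right\}=\sum_\mu\frac{S_\mu(\mathbf{B})\,S_\mu(\mathbf{Y})}{[n]_\mu},
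 \qquad[n]_\mu=\prod_a(n-a+1)_{\mu_a}.
\end{align}
The sum is over partitions $\mu$ with at most $n$ parts, and $S_\mu$ is the
Schur polynomial in the eigenvalues.

\begin{theorem}\label{thm:multi}
Put $c_a=\eta_a/(1+\eta_a)$, $\tau=c_1+\cdots+c_p$, $\nu=n-p+1$, and
\begin{align*}
 g_i(\xi)=\frac{(-\xi)^i\,(\nu+i-\xi)}{(\nu+i)!\,(1-\xi)^{\nu+i}}.
\end{align*}
For $z>n$, the p.d.f. of $\ksc$ is
\begin{multline}\label{eq:multi}
 f(z)=\frac{m!\prod_{d=n-p}^{m-2}d!}
 {(\det\boldsymbol{\Sigma})^m\prod_{a<a'}(c_a-c_{a'})}
 \sum_{k_1=0}^{m-2}\cdots\sum_{k_\alpha=0}^{n-1}
 \frac{(z-\tau)^{-\alpha-2-k}}{\prod_{j=1}^\alpha(j+k_j+1)!\,k_j!}\\
 \times\frac{\dd^{\alpha+1+k}}{\dd t^{\alpha+1+k}}
 \left\{t^{mn-1-\binom{p}{2}}
 \det\left[g_i(c_at)\;\;\;\frac{1}{\Gamma(\nu+i-j-k_j)}\right]
 _{\substack{i=0,\ldots,\alpha+p-1\\ a=1,\ldots,p\\ j=1,\ldots,\alpha}}
 \right\},
\end{multline}
where $k=k_1+\cdots+k_\alpha$ and the derivative is evaluated at
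$t=(z-n)/(z-\tau)$.
\end{theorem}
\begin{IEEEproof}
Repeat Section \ref{sec:red}, averaging over a common Haar rotation of the
$\mathbf{u}_a$. In place of (\ref{eq:sphere}), use (\ref{eq:char}) with
$\mathbf{B}={\rm diag}(c_1,\ldots,c_p,0,\ldots,0)$ and
$\mathbf{Y}=x\,{\rm diag}(0,\by)$. Then $z-c$ becomes $z-\tau$, and
$c^rh_r(\by)/(n)_r$ becomes $S_\mu(\mathbf{c})S_\mu(\by)/[n]_\mu$, where
$\mathbf{c}=(c_1,\ldots,c_p)$ and $\mu$ has at most $p$ parts. This term is
again nonnegative, and it is homogeneous in $\by$ of degree
$|\mu|=\sum_a\mu_a$. Writing the ratio of gamma functions in (\ref{eq:series})
as a derivative, we get
\begin{align}\label{eq:multiseries}
 f(z)=\frac{K_{n,\alpha}}{(\det\boldsymbol{\Sigma})^m}
 \sum_{k=0}^{\alpha(n-1)}(z-\tau)^{-\alpha-2-k}
 \sum_\mu\frac{S_\mu(\mathbf{c})\,J_{\mu,k}}{[n]_\mu}\,
 \frac{\dd^{\alpha+1+k}}{\dd t^{\alpha+1+k}}\,t^{mn-1+|\mu|},
\end{align}
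where $J_{\mu,k}$ is defined by (\ref{eq:Jdef}) with $S_\mu$ in place of $h_r$.

Set $r_a=\mu_{p+1-a}+a-1$, so that $0\leq r_1<\cdots<r_p$. The expression of
$S_\mu$ as a ratio of determinants gives
\begin{align*}
 \frac{S_\mu(\mathbf{c})\,t^{|\mu|}}{[n]_\mu}
 =\frac{\prod_{a=1}^p(n-a)!}{t^{\binom{p}{2}}\,\Delta_p(\mathbf{c})}
 \det\left[\frac{(c_{a'}t)^{r_a}}{\Gamma(\nu+r_a)}\right]_{a,a'=1,\ldots,p}.
\end{align*}
It also gives $S_\mu(\by)\Delta_{n-1}(\by)=\det[y_q^{b_l}]$ with exponents
$0,\ldots,\nu-3,\nu-2+r_1,\ldots,\nu-2+r_p$. Apply Lemma \ref{lem:det} and
delete the first $\nu-2$ rows and columns as before. If $A^{(\nu)}_{i,r}$
denotes (\ref{eq:A}) with $n$ replaced by $\nu$, the result is
\begin{align*}
 J_{\mu,k}=\sum_{k_1+\cdots+k_\alpha=k}
 \frac{(-1)^{\binom{p}{2}}C_{n,\alpha}}{\prod_{j=1}^\alpha(j+k_j+1)!\,k_j!}\,
 \det\left[A^{(\nu)}_{i,r_a}\;\;\;\frac{1}{\Gamma(\nu+i-j-k_j)}\right],
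\end{align*}
with $i$, $a$, $j$ as in (\ref{eq:multi}). By the Cauchy--Binet formula, the
product of the last two displayed determinants, summed over $r_1<\cdots<r_p$,
is the second determinant with its $a$th column replaced by
\begin{align*}
 \sum_{r=i}^\infty\frac{A^{(\nu)}_{i,r}\,(c_at)^r}{\Gamma(\nu+r)}=g_i(c_at).
\end{align*}
The equality is (\ref{eq:binom}) with $N=\nu+i$. These power series converge
absolutely for $|t|\leq1$, so the summation commutes with the derivative in
(\ref{eq:multiseries}). Finally,
$(-1)^{\binom{p}{2}}\Delta_p(\mathbf{c})=\prod_{a<a'}(c_a-c_{a'})$, and
(\ref{eq:const}) gives
$K_{n,\alpha}C_{n,\alpha}\prod_{a=1}^p(n-a)!=m!\prod_{d=n-p}^{m-2}d!$. The
terms with $k>\alpha(n-1)$ vanish as in Remark \ref{rem:range}.
\end{IEEEproof}

\section{Conclusions}
The exact density of $\ksc$ in the single-spiked model follows from the
uncorrelated eigenvalue density by a power series expansion, a homogeneity
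argument, and one change of basis. The derivation also accounts for the shape
of the formula in \cite{ddc}: $\alpha$ columns of the determinant come from the
factor $(\det\mathbf{W})^\alpha$, and one comes from the spike. Each further
spike adds one more column. For real matrices the Vandermonde determinant
occurs only to the first power, so Lemma \ref{lem:det} does not apply, and that
case is not addressed here.

\end{document}
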